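\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\title{Murasugi's theorem and its converse for periodic virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden, Nicas and White proved Murasugi's congruence for almost classical knots of prime power period. We extend it to all virtual knots and links, as the reduction modulo $p$ of an exact product formula for the first elementary ideal that holds for every period. For knots we also prove the converse. This determines the Alexander polynomials of $q$-periodic virtual knots and their quotients for every $q$, and we determine the equivariant Alexander modules as well. As applications, a welded knot with nontrivial Alexander polynomial has only finitely many periods, and the symmetry of a periodic diagram acts faithfully on the knot group unless that group is cyclic. The last statement answers a question of Boden and Nicas.
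\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ has \emph{period} $q$ if it can be placed so as to be invariant under a rotation of order $q$ whose axis it avoids. Its image in the orbit space is the \emph{quotient knot} $K_*$. Murasugi \cite{Mur} expressed the ratio $\Delta_K/\Delta_{K_*}$ of their Alexander polynomials as a product over roots of unity, and deduced a congruence when $q$ is a prime power. Davis and Livingston \cite{DL} studied the converse problem, and Hillman, Livingston and Naik \cite{HLN} extended the formula to twisted polynomials.

A virtual knot diagram $K$ is \emph{$q$-periodic} if it avoids the origin and is preserved by the rotation through $2\pi/q$ about it. It then has a quotient diagram $K_*$. A virtual or welded knot has period $q$ if one of its diagrams is $q$-periodic. Put $\Lambda=\ZZ[t^{\pm1}]$, and write $\doteq$ for equality up to a unit. Our starting point is the following result.

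\begin{theorem}[Boden--Nicas--White {\cite[Theorem 5.1]{BNW}}]\label{bnw}
Let $\beta$ be an almost classical braid whose strands have Alexander numbers $\lambda_1,\dots,\lambda_k$. Let $q=p^r$ be a prime power, and suppose that $K=\widehat{\beta^q}$ is a knot. Then $\Delta_{K_*}$ divides $\Delta_K$, and
\[
\Delta_K\doteq\Delta_{K_*}^{\,q}\,f^{\,q-1} \mod p,\qquad\text{where } f=\textstyle\sum_i t^{\lambda_i}.
\]
\end{theorem}

The proof depends on the fact that the first elementary ideal $\cE_1(K)$ of an almost classical knot is principal. In general $\Delta_K$ is only the greatest common divisor of this ideal, and greatest common divisors do not commute with reduction modulo $p$. For arbitrary virtual knots, \cite[\S3.4]{BNW} relates $\Delta_K$ to $\Delta_{K_*}$ only through divisibility statements.

We remove both the hypothesis on $K$ and the hypothesis on $q$. For $F\in\ZZ[t^{\pm1},u^{\pm1}]$ put
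\[
N_q(F)=\prod_{\zeta^q=1,\ \zeta\ne1}F(t,\zeta)\ \in\ \Lambda .
\]

\begin{theorem}\label{main}
Let $K$ be any $q$-periodic virtual knot diagram, $q\ge2$. There is a polynomial $F\in\ZZ[t^{\pm1},u^{\pm1}]$ with $F(1,u)=1$ and $F(t,1)\in\cE_1(K_*)$ such that
\[
\cE_1(K)=N_q(F)\,\cE_1(K_*).
\]
Hence $\Delta_K\doteq\Delta_{K_*}N_q(F)$. If $q=p^r$, then with $f=F(t,1)/\Delta_{K_*}\in\Lambda$ we have
\[
\Delta_K\doteq\Delta_{K_*}^{\,q}\,f^{\,q-1}\mod p .
\]
\end{theorem}

Theorem \ref{twisted} is a twisted version. Theorem \ref{braid} covers links and computes $f$ from a braid, and it contains Theorem \ref{bnw} as a special case. Our second result shows that the two polynomials satisfy no further conditions, even for almost classical knots.

\begin{theorem}\label{converse}
Let $q\ge2$ and $\Delta,\Delta_*\in\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some $q$-periodic virtual knot diagram $K$ has $\Delta_K\doteq\Delta$ and $\Delta_{K_*}\doteq\Delta_*$.
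\item[(b)] Some $q$-periodic almost classical knot diagram has this property.
\item[(c)] There is $F\in\ZZ[t^{\pm1},u^{\pm1}]$ with $F(1,u)=1$, $\ \Delta_*\mid F(t,1)$ and $\Delta\doteq\Delta_*N_q(F)$.
\end{enumerate}
\end{theorem}

For prime periods, (c) reduces to a norm condition and a divisibility modulo $p$ (Corollary \ref{prime}). Theorem \ref{modules} characterizes the whole Alexander module together with its periodic action. In the absence of symmetry, the realization problems were solved by Boden, Chrisman and Gaudreau \cite{BCG} for polynomials of almost classical knots and by Kawauchi \cite{Kaw} for modules of virtual knots.

Lee \cite{Lee} asked whether a nontrivial virtual knot has finitely many periods. Theorem \ref{bnw} implies that an almost classical knot with $\Delta_K\not\doteq1$ has finitely many \emph{prime} periods \cite[Theorem 6.4]{BNW}. Boden and Nicas \cite{BN} later showed that the virtual and welded periods of a classical knot are classical. We obtain finiteness for all periods in the welded category, where a knot has more diagrams and the genus of a supporting surface is not preserved.

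\begin{theorem}\label{finite}
A welded knot $K$ with $\cE_1(K)\neq\Lambda$, in particular one with $\Delta_K\not\doteq1$, has only finitely many periods.
\end{theorem}

The rotation of a periodic diagram induces an automorphism of the knot group $G_K$. Boden and Nicas treated its order when the longitude is nontrivial, and asked whether it can be the identity when $G_K\not\cong\ZZ$ and the longitude is trivial \cite[Proposition 4 and Question 5]{BN}. It cannot.

\begin{theorem}\label{faithful}
If $K$ is a $q$-periodic virtual knot diagram and $G_K\not\cong\ZZ$, then the induced automorphism of $G_K$ has order exactly $q$.
\end{theorem}

We do not know whether the hypothesis of Theorem \ref{finite} can be weakened to $G_K\not\cong\ZZ$.

\section{Preliminaries}

This section fixes our conventions, which follow \cite[\S2]{BNW}.

\subsection{Gauss diagrams and almost classical knots}
The Gauss diagram of $K$ is an oriented circle with one signed chord for each classical crossing, directed from the overcrossing (its \emph{tail}) to the undercrossing (its \emph{head}). By adding kinks, symmetrically in the periodic case, we may assume that there is at least one chord.

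An \emph{Alexander numbering} assigns integers to the intervals between chord endpoints, subject to the following rule. For each chord, of sign $\ep$, there is an integer $a$ such that the number changes from $a$ to $a+\ep$ at the head and from $a+\ep$ to $a$ at the tail. A diagram with such a numbering is \emph{almost classical}.

\subsection{The knot group and Alexander invariants}
The heads cut the circle into consecutive arcs $x_1,\dots,x_n$, with $x_{n+1}=x_1$. Let the chord whose head ends $x_i$ have sign $\ep_i$ and tail on $x_{k(i)}$. Then
\begin{equation}\label{group}
G=G_K=\langle x_1,\dots,x_n\mid x_{i+1}=g_ix_ig_i^{-1}\rangle,\qquad g_i=x_{k(i)}^{-\ep_i}.
\end{equation}
This group, together with its abelianization $\deg\colon G\to\ZZ$, $x_i\mapsto1$, is an invariant of the welded knot. The Fox Jacobian $A_K$ is the matrix over $\ZZ G$ with rows
\begin{equation}\label{fox}
v_{i+1}-g_iv_i-(1-x_{i+1})\gamma_iv_{k(i)} .
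\end{equation}
Here $\gamma_i=1$ if $\ep_i=-1$ and $\gamma_i=-g_i$ if $\ep_i=1$, so that $\gamma_i(1-x_{k(i)})=1-g_i$. The Jacobian presents the augmentation ideal $I_G$ as a left module, with $v_i\mapsto x_i-1$.

For an $m\times m$ matrix $X$, let $\cE_d(X)$ be the ideal generated by its minors of size $m-d$. Given $\rho\colon G\to GL_d(\ZZ)$, the substitution $g\mapsto t^{\deg g}\rho(g)$ turns $A_K$ into an $nd\times nd$ matrix $A^\rho_K$ over $\Lambda$, which presents $\Lambda^d\otimes_{\ZZ G}I_G$. Hence the ideal $\cE^\rho(K)=\cE_d(A^\rho_K)$ and its greatest common divisor $\Delta^\rho_K$ depend only on $(G,\deg,\rho)$.

For the trivial representation with $d=1$ the rows are
\begin{equation}\label{alex}
v_{i+1}-t^{-\ep_i}v_i-(1-t^{-\ep_i})v_{k(i)} .
\end{equation}
They present the \emph{Alexander module} $M_K\cong\Lambda\oplus G'/G''$, and the two invariants above become $\cE_1(K)$ and $\Delta_K$. At $t=1$ this matrix is the incidence matrix of a cycle, so each of its minors of size $n-1$ takes the value $\pm1$ there. For links, the module and its invariants $\cE_1$ and $\Delta$ are defined by the same crossing relations.

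\section{Periodic virtual knots}

In this section we record the form taken by the Jacobian of a $q$-periodic diagram $K$. The rotation group acts freely on the circle of the Gauss diagram. Conversely, every Gauss diagram with a rotational symmetry of order $q$ comes from a $q$-periodic diagram \cite[Theorem 3.12]{BNW}.

Label the arcs consecutively as $x_{i,j}$, with $1\le i\le n$, $j\in\ZZ/q$ and $x_{n+1,j}=x_{1,j+1}$. One generator of the rotation group sends $x_{i,j}$ to $x_{i,j+1}$. The chord whose head ends $x_{i,j}$ has sign $\ep_i$ and tail on $x_{k(i),\,j+s(i)}$, where $0\le s(i)<q$. Forgetting $j$ gives the presentation \eqref{group} of $G_{K_*}$ and a surjection $G_K\to G_{K_*}$. Let $A(u)$ be the matrix over $\ZZ G_{K_*}[u]$ with rows
\[
v_{i+1}-g_iv_i-(1-x_{i+1})\gamma_i\,u^{s(i)}v_{k(i)},\qquad\text{where } v_{n+1}=uv_1 .
\]
Then $A(1)=A_{K_*}$. Writing $v_{i,j}=u^jv_i$, we see that the image of $A_K$ over $\ZZ G_{K_*}$ is the block circulant matrix $A(P)$, where $P$ is the $q\times q$ cyclic permutation matrix (compare \cite[Theorem 3.3]{BNW}).

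In particular, $M_K$ is a module over $\Lambda_q=\Lambda[u]/(u^q-1)$, and $M_{K_*}=M_K/(u-1)M_K$. We write $D=\diag(u-1,1,\dots,1)$.

\begin{lemma}\label{normal}
The $\Lambda_q$-module $M_K$ has a presentation matrix $CD$, where $C$ is a square matrix over $\ZZ[t^{\pm1},u^{\pm1}]$ with $C(1,u)=I$.
\end{lemma}

\begin{proof}
Abelianize $A(u)$ and pass to the basis $b_0=v_1$, $b_i=v_{i+1}-v_i$ for $1\le i<n$. The coefficient of $b_0$ in a row is the sum of the old coefficients. By \eqref{alex} it vanishes at $u=1$, so it is divisible by $u-1$. Replace the last row by the sum of all the rows, and put it first. At $t=1$ the rows are now $(u-1)b_0,b_1,\dots,b_{n-1}$.
\end{proof}

\section{Circulant matrices in characteristic zero}

In \cite{BNW} circulant matrices are triangularized modulo $p$. Here we diagonalize them in characteristic zero and keep track of every minor. The denominators introduced by diagonalization turn out to cancel exactly.

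\begin{proposition}\label{circ}
Let $S$ be an integral domain of characteristic zero. Let $X(u)$ be an $n\times n$ matrix over $S[u^{\pm1}]$ with $\operatorname{rank}X(1)\le n-d$, where $1\le d\le n$. Then:
\begin{enumerate}
\item $\det X(u)=(u-1)^dF(u)$, where $F\in S[u^{\pm1}]$ and $F(1)\in\cE_d(X(1))$;
\item $\cE_d(X(P))=N_q(F)\,\cE_d(X(1))$, where $N_q(F)=\prod_{\zeta^q=1,\,\zeta\neq1}F(\zeta)\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $X(u)=X(1)+(u-1)X_1(u)$ and expand the determinant multilinearly in the columns. A term with $j$ columns from $X_1$ is $(u-1)^j$ times a combination of minors of $X(1)$ of size $n-j$. These minors vanish for $j<d$, which proves (1).

(2) Work over a field $\Bbbk$ containing $S$ and the $q$-th roots of unity. For an endomorphism $Y$ of an $m$-dimensional space $W$, define an endomorphism $\adj_dY$ of $\wedge^dW$ by
\[
(\adj_dY)\alpha\wedge\omega=\alpha\wedge(\wedge^{m-d}Y)\omega\qquad(\alpha\in\wedge^dW,\ \omega\in\wedge^{m-d}W).
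\]
In any basis, its entries are the minors of $Y$ of size $m-d$, up to sign.

Take $W=(\Bbbk^n)^q$ and $Y=X(P)$, and let $\iota\colon\Bbbk^n\to W$ be the diagonal embedding. Then $W=\iota(\Bbbk^n)\oplus W'$, where $W'$ is the sum of the eigenspaces of the cyclic shift with eigenvalue $\zeta\ne1$. The projection to $\Bbbk^n$ along $W'$ is $q^{-1}\iota^T$. With respect to this decomposition $Y=X(1)\oplus Y'$. Since $\prod_{\zeta\ne1}(1-\zeta)=q$,
\[
\det Y'=\prod_{\zeta\ne1}\det X(\zeta)=\pm q^dN_q(F).
\]
A nonzero minor of $X(1)\oplus Y'$ uses equally many rows and columns of $X(1)$, and at most $n-d$ of each. If it has size $nq-d$, it must therefore use all of $Y'$. It follows that
\begin{align*}
\adj_dY&=\det Y'\cdot(\wedge^d\iota)\,(\adj_dX(1))\,\wedge^d(q^{-1}\iota^T)\\
&=\pm N_q(F)\,(\wedge^d\iota)\,(\adj_dX(1))\,(\wedge^d\iota)^T .
\end{align*}
Now read this identity in the standard bases. Each row of $\wedge^d\iota$ is zero or a standard basis vector up to sign, and every standard basis vector occurs. So, apart from signs and zeros, the entries of $\adj_dY$ are exactly $N_q(F)$ times the entries of $\adj_dX(1)$.
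\end{proof}

\section{Murasugi's theorem for virtual knots}

We now apply Proposition \ref{circ} to three presentation matrices. A root of unity of $p$-power order is congruent to $1$ modulo every prime above $p$. Therefore
\begin{equation}\label{cong}
N_{q}(F)\equiv F(t,1)^{q-1}\mod p\qquad\text{when } q=p^r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=CD$ as in Lemma \ref{normal}. Over $\Lambda$, the matrices $X(P)$ and $X(1)$ present $M_K$ and $M_{K_*}$, and $X(1)$ has a zero column. So Proposition \ref{circ} applies with $d=1$ and $F=\det C$, and $F(1,u)=1$. This gives the statements about ideals. Taking greatest common divisors in $\Lambda$, we find that $\Delta_{K_*}$ divides $F(t,1)$ and that $\Delta_K\doteq\Delta_{K_*}N_q(F)$. The congruence follows from \eqref{cong}.
\end{proof}

The next result is a virtual counterpart of \cite[Theorem 3]{HLN}.

\begin{theorem}\label{twisted}
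Let $K$ be $q$-periodic, and suppose that $\rho\colon G_K\to GL_d(\ZZ)$ factors through $G_{K_*}$. Then $F_\rho=\det A^\rho(u)/(u-1)^d$ lies in $\ZZ[t^{\pm1},u^{\pm1}]$, and
\[
F_\rho(t,1)\in\cE^\rho(K_*),\qquad \cE^\rho(K)=N_q(F_\rho)\,\cE^\rho(K_*).
\]
\end{theorem}

\begin{proof}
The matrix $A^\rho(1)$ annihilates the block column with entries $t\rho(x_i)-I$, which has rank $d$. Apply Proposition \ref{circ}.
\end{proof}

For a virtual braid $\beta$ on $k$ strands, the relations \eqref{alex} express the column of generators at the bottom as $\Psi$ times the column at the top. Here $\Psi$ is the Burau matrix. It fixes the column $\mathbf 1=(1,\dots,1)^T$.

\begin{theorem}\label{braid}
Let $\beta$ be any virtual braid, and consider the links $L=\widehat{\beta^q}$ and $L_*=\widehat\beta$. Put $F_\beta=\det(uI-\Psi)/(u-1)$. Then $\cE_1(L)=N_q(F_\beta)\,\cE_1(L_*)$.

If $\Delta_{L_*}\ne0$, there is a row $w\in\Lambda^k$, unique up to a unit, with $w\Psi=w$ and $\gcd(w_1,\dots,w_k)=1$. For $q=p^r$ we then have
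\[
\Delta_L\doteq\Delta_{L_*}^{\,q}\,(w_1+\dots+w_k)^{q-1}\mod p .
\]
If $\beta$ is almost classical, one may take $w_i=t^{\lambda_i}$.
\end{theorem}

\begin{proof}
Let $X(u)=uI-\Psi$. The matrices $X(P)$ and $X(1)$ present $M_L$ and $M_{L_*}$, and $X(1)\mathbf 1=0$. So the first claim follows from Proposition \ref{circ}.

If $\Delta_{L_*}\neq0$, then $I-\Psi$ has rank $k-1$. Its adjugate is therefore $\Delta_{L_*}\mathbf 1w$, with $w$ as stated. Differentiating the determinant at $u=1$ gives
\[
F_\beta(t,1)=\operatorname{tr}\adj(I-\Psi)=\Delta_{L_*}\textstyle\sum_iw_i,
\]
and \eqref{cong} gives the congruence.

Finally, consider a crossing with overarc $z$ at which the Alexander number of the lower strand changes from $a$ to $a+\ep$. Its relation can be written
\begin{equation}\label{flow}
t^{a+\ep}v_{\rm out}+t^az=t^av_{\rm in}+t^{a+\ep}z .
\end{equation}
So $\sum_it^{\lambda_i}v_i$ is the same on every cross-section of an almost classical braid, and the row $(t^{\lambda_i})$ is fixed by $\Psi$.
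\end{proof}

\begin{example}
Let $\beta$ be the two-strand braid consisting of two negative crossings followed by a virtual one. Its closure is a virtual trefoil, and
\[
\Psi=\begin{bmatrix}1-t&t\\1-t+t^2&t-t^2\end{bmatrix},\qquad w=(1-t+t^2,\ t),\qquad F_\beta=u+t^2 .
\]
For odd $q$, the knot $K=\widehat{\beta^q}$ has $\Delta_{K_*}\doteq1$ and $\Delta_K\doteq(1+t^{2q})/(1+t^2)$. When $q=p^r$, this is congruent to $(1+t^2)^{q-1}$. All chords of $K$ have index $\pm1$, so the almost classical projection used in \cite{BNW} is the unknot.
\end{example}

\section{The converse of Murasugi's theorem}

In this section we realize every matrix allowed by Lemma \ref{normal}. The device of prescribing Fox derivatives of conjugating words goes back to Kinoshita \cite{Kin}, and Wirtinger presentations are realized by virtual knots in \cite{Kim}. We have to keep track of the symmetry and of an Alexander numbering as well.

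\begin{proposition}\label{realize}
Let $C=(C_{ij})_{0\le i,j\le m}$ be a matrix over $\ZZ[t^{\pm1},u^{\pm1}]$ with $C(1,u)=I$. There is a $q$-periodic virtual knot diagram $K$ such that $CD$ presents the $\Lambda_q$-module $M_K$. If $C_{0i}(t,1)=0$ for all $i\ge1$, then $K$ can be chosen almost classical.
\end{proposition}

\begin{proof}
\emph{Step 1: words.} Let $Y$ be the free $\Lambda[u^{\pm1}]$-module on $y_0,\dots,y_m$. We read rows of matrices in the basis $b_0=y_0$, $b_i=y_i-y_0$. We also use the elements $y_{i,j}=u^jy_i$ as letters. The differences of letters span over $\Lambda$ the submodule $Y_0$ generated by $(u-1)b_0,b_1,\dots,b_m$.

Let $w=z_1^{\ep_1}\cdots z_l^{\ep_l}$ be a word, not necessarily reduced, with $\ep_\nu=\pm1$. Let $e_\nu=\ep_1+\dots+\ep_\nu$, and assume $e_l=0$. Put
\[
L(w)=\sum_{\nu=1}^l(t^{e_\nu}-t^{e_{\nu-1}})z_\nu\in Y .
\]
On such words $L$ is additive under concatenation, and $L(w^{-1})=-L(w)$. A \emph{block} is a word $y_{0,0}^{\,e}\,z\,(z')^{-1}y_{0,0}^{-e}$, where $z,z'$ are letters and $e\in\ZZ$. Its image under $L$ is $t^e(t-1)(z-z')$. Call the block \emph{balanced} if $z$ and $z'$ have the same first index. Products of blocks realize all of $(t-1)Y_0$, and products of balanced blocks realize all of $(t-1)(u-1)Y$.

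The rows of $(I-C)D$ lie in $(t-1)Y_0$. Choose nonempty products of blocks $w_0,\dots,w_m$ such that $L(w_i)$ is row $i$. Under the extra hypothesis, row $0$ lies in $(t-1)(u-1)Y$, and we build $w_0$ from balanced blocks. Let $w_{i,j}$ be obtained from $w_i$ by adding $j$ to the second index of each letter.

\emph{Step 2: the diagram.} Divide a circle into $q$ equal sectors. Divide sector $j$ into consecutive intervals
\[
O_{0,j},\quad U(w_{1,j}),\ O_{1,j},\ U(w_{1,j}^{-1}),\quad\dots,\quad U(w_{m,j}),\ O_{m,j},\ U(w_{m,j}^{-1}),\quad U(w_{0,j}).
\]
In $U(w)$ place one head for each letter of $w$, in order. The chord belonging to $y_{i,j'}^{\ep}$ has sign $\ep$ and tail in $O_{i,j'}$, with $j'$ read modulo $q$. Order the tails in each $O_{i,0}$ arbitrarily, and transport the order by rotation. This Gauss diagram is symmetric, so it comes from a $q$-periodic diagram $K$.

Let $y_{i,j}$ also denote the generator of $M_K$ carried by $O_{i,j}$. Summing \eqref{flow} with $a=e_{\nu-1}$ shows that the generator changes by $L(w)$ across $U(w)$. After all the other generators are eliminated, the relations over $\Lambda_q$ are
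\[
uy_0=y_0+L(w_0),\qquad y_i=y_0+L(w_i)\quad(1\le i\le m).
\]
Their matrix is $D-(I-C)D=CD$.

\emph{Step 3: the numbering.} Assume the extra hypothesis, and work in the quotient Gauss diagram, whose tails lie in intervals $O_0,\dots,O_m$. Number each interval $U(w)$ by the partial sums $e_\nu$, which begin and end with $0$.

For $i\geq 1$, pair each letter of $w_i$ with the corresponding letter of $w_i^{-1}$. Pair the letters in each block of $w_0$ symmetrically about its middle. The two chords of a pair have their tails in the same interval $O_i$. For some integer $e$, one of them is positive and its head changes the number from $e$ to $e+1$, while the other is negative and its head changes it from $e+1$ to $e$.

Order the tails so that those of each pair are adjacent, the negative one first. Surround them by $|e|$ new nested chords of sign $-\operatorname{sgn}e$, with the new tails just before the pair and the new heads just after it. Along this string of endpoints, let the number run from $0$ to $e$ through the new tails, then to $e+1$, back to $e$, and back to $0$ through the new heads. Every chord now obeys the rule for an Alexander numbering.

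Make the same changes in each $O_{i,j}$, keeping both ends of each new chord in that interval. The numbering lifts, so we obtain a $q$-periodic almost classical diagram. All tails of a string lie on the arc on which the string begins. By \eqref{alex}, the generator therefore does not change at any new head, and the module is still presented by $CD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{main}. Assume (c). After a change of sign we have $F(t,1)=f\Delta_*$ with $f(1)=\Delta_*(1)=1$. Write $\Delta_*=1+(t-1)\delta$. The polynomial $h=F-f\Delta_*$ vanishes at $t=1$ and at $u=1$. Hence
\[
C=\begin{bmatrix}f+h&h\delta\\ t-1&\Delta_*\end{bmatrix}
\]
satisfies both hypotheses of Proposition \ref{realize}, and
\[
\det C=f\Delta_*+h\bigl(\Delta_*-(t-1)\delta\bigr)=F .
\]
Let $K$ be the resulting almost classical diagram. At $u=1$ we have $CD=\diag(0,\Delta_*)$, so $\cE_1(K_*)=(\Delta_*)$. Proposition \ref{circ} gives $\cE_1(K)=(\Delta_*N_q(F))=(\Delta)$.
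\end{proof}

\begin{corollary}\label{prime}
Let $p$ be a prime and suppose $\Delta(1)=\pm1$. The pair $(\Delta,\Delta_*)$ is realized in period $p$ if and only if
\begin{enumerate}
\item $\Delta\doteq\Delta_*\operatorname{Norm}(g)$ for some $g\in\ZZ[\zeta_p][t^{\pm1}]$, and
\item $\Delta_*^{\,p}$ divides $\Delta$ modulo $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}. Conversely, (1) shows that $g(1)$ and $\Delta_*(1)$ are units, so we may assume that both equal $1$. Lift $g$ to a polynomial $F_0$ with $F_0(t,\zeta_p)=g$ and $F_0(1,u)=1$. By (2), \eqref{cong} and unique factorization, $\Delta_*$ divides $F_0(t,1)$ modulo $p$. Write $F_0(t,1)=f\Delta_*+ph$. Replacing $f$ by $f+ph(1)$ and $h$ by $h-h(1)\Delta_*$, we arrange that $h(1)=0$. Then $F=F_0-(1+u+\dots+u^{p-1})h$ satisfies Theorem \ref{converse}(c).
\end{proof}

\begin{example}
For $p=2$, condition (1) says only that $\Delta_*$ divides $\Delta$. So divisibility and the congruence are sufficient in period $2$. They are not sufficient in period $3$. Indeed, $\Delta=4t^2-7t+4$ is congruent to $(1+t)^2$ modulo $3$. It is irreducible, so (2) forces $\Delta_*\doteq1$. Its discriminant is $-15$, so it is not a norm from $\ZZ[\zeta_3][t^{\pm1}]$. Thus no $3$-periodic virtual knot has this polynomial.
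\end{example}

We end the section with the corresponding result for modules.

\begin{theorem}\label{modules}
A $\Lambda_q$-module $M$ is the Alexander module of a $q$-periodic virtual knot diagram, with $u$ acting as some generator of the rotation group, if and only if
\begin{enumerate}
\item $M$ has a square presentation matrix,
\item $M/(t-1)M$ is an infinite cyclic group, and
\item there is a surjection of $\Lambda_q$-modules $\theta\colon M\to\Lambda=\Lambda_q/(u-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions do not depend on the choice of generator, and they are necessary by Lemma \ref{normal}. Suppose they hold. After adding one generator and one relation and changing basis, we have a square presentation $X(t,u)$ on generators $b_0,\dots,b_m$ with $\theta(b_0)=1$ and $\theta(b_i)=0$ for $i\ge1$. Column $0$ of $X$ then vanishes at $u=1$.

Let $R=\ZZ[u]/(u^q-1)$. By (2), $\theta$ induces an isomorphism $M/(t-1)M\to\ZZ$. So the rows of $X(1,u)$ span $R(u-1)b_0\oplus Rb_1\oplus\dots\oplus Rb_m$. In particular, the last $m$ columns define a surjection $R^{m+1}\to R^m$. Its kernel is stably free of rank one, and hence free. Multiplying $X$ on the left by a matrix in $GL_{m+1}(R)$, we may therefore assume that the rows of $X(1,u)$ are $ab_0$ and $a_ib_0+b_i$. Then $aR=(u-1)R$, so further row operations make each $a_i$ zero.

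Put $\sigma=1+u+\dots+u^{q-1}$, which generates the annihilator of $u-1$. We have $a=(u-1)a'$ with $a'$ a unit modulo $\sigma$. So $a'(1)$ is congruent modulo $q$ to a positive integer $k$ prime to $q$. Since $u^k-1$ also generates $(u-1)R$, we can write $a=(u^k-1)a''$ with $a''$ a unit modulo $\sigma$. Comparing the two expressions gives $ka''(1)\equiv k$ modulo $q$. After adding a multiple of $\sigma$ to $a''$, we thus have $a''(1)=1$. Every maximal ideal of $R$ contains $u-1$ or $\sigma$, so $a''$ is a unit of $R$.

Divide row $0$ by $a''$, and rename $u^k$ as $u$. Now $X=D+(t-1)X_1$, where column $0$ of $X_1$ vanishes at $u=1$. Hence $X=(I+(t-1)C_1)D$ for some $C_1$. Lift $C_1$ to $\ZZ[t^{\pm1},u^{\pm1}]$ and apply Proposition \ref{realize}.
\end{proof}

\section{Periods of welded knots}

All the invariants above depend only on the welded knot. In this section we use them to restrict its periods.

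\subsection{Bounds from the Alexander polynomial}
In \cite[Proposition 6.1]{BNW}, each term of the following sum is bounded separately.

\begin{proposition}
If a welded knot $K$ has period $q$, then
\[
\sum(p^r-1)\le\spn\Delta_K ,
\]
where the sum is over the prime powers $p^r$ exactly dividing $q$ for which $\Delta_K$ is not a monomial modulo $p$. For every odd $q$ there is an almost classical example in which every prime factor of $q$ contributes and equality holds.
\end{proposition}

\begin{proof}
Take $F$ from Theorem \ref{main}. Let $\mu_q$ be the group of $q$-th roots of unity, and let $T\subset\mu_q$ consist of $1$ and all $\zeta$ with $\spn F(t,\zeta)>0$. Then $\spn\Delta_K\ge|T|-1$.

Let $p^r$ occur in the sum, and fix a prime of $\ZZ[\mu_q]$ above $p$. The polynomial $\Delta_K$ divides $\prod_{\zeta\in\mu_q}F(t,\zeta)$, and no factor vanishes modulo this prime because $F(1,\zeta)=1$. So some $F(t,\zeta)$ has positive span modulo the prime. Its reduction depends only on the coset $\zeta\mu_{p^r}$, and hence $T$ contains this coset.

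A nonempty set containing a coset of each of several Sylow subgroups $\mu_{p^r}$ has at least $1+\sum(p^r-1)$ elements. This follows by induction, since factoring out one of the subgroups lowers the cardinality by at least $p^r-1$. The inequality is proved.

For odd $q$, let $h(u)$ be the product of the cyclotomic polynomials $\Phi_m(u)$, where $m$ runs over the divisors of $q$ with at least two distinct prime factors. Then $h(1)=1$. Apply Theorem \ref{converse} with $\Delta_*=1$ and $F=1+(1-t)h(u)$. We have $F(t,\zeta)=1$ unless $\zeta$ has prime power order, so $\spn N_q(F)\le\sum_{p^r\parallel q}(p^r-1)$. For each prime $p\mid q$, the factor $N_p(F)$ is congruent to $(2-t)^{p-1}$, which is not a monomial modulo $p$.
\end{proof}

The remaining primes are not controlled by $\Delta_K$. Suppose $\Delta=1-pg$ with $g(1)=0$, and let $q=p^r$. Then $F=1-(1+u+\dots+u^{q-1})g^r$ satisfies Theorem \ref{converse}(c) with $\Delta_*=\Delta$. For instance, $2t-1$ occurs in every period $2^r$. The proof of Theorem \ref{finite} therefore needs more than the untwisted polynomial.

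\subsection{Finitely many periods}
For a diagram $K$ labelled as in \eqref{group}, let $Q_K$ be the matrix over $\ZZ G_K$ with rows
\[
c_{i+1}-g_ic_i-(1-g_i)c_{k(i)} .
\]
These relations come from the theory of quandle modules \cite{AG}. For a periodic diagram, define $Q(u)$ over $\ZZ G_{K_*}[u]$ from $Q_{K_*}$ by inserting $u^{s(i)}$ in the last term and setting $c_{n+1}=uc_1$. As before, $Q(1)=Q_{K_*}$, and $Q(P)$ is the image of $Q_K$. Substituting $v_i=(1-x_i)c_i$ in the rows of $A(u)$ gives
\begin{equation}\label{AQ}
A(u)\,\diag(1-x_i)=\diag(1-x_{i+1})\,Q(u).
\end{equation}
The same identity relates $A_K$ and $Q_K$ for any diagram. Under a representation $\rho$, the two diagonal matrices have the same nonzero determinant. Hence
\begin{equation}\label{dets}
\det A^\rho(u)=\det Q^\rho(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
\emph{Step 1: a representation.} Choose a maximal ideal containing $\cE_1(K)$. Its residue field $\F$ is finite, say with $d$ elements. The image $\tau$ of $t$ is not $1$, because $\cE_1(K)$ contains a polynomial with value $\pm1$ at $t=1$. Over $\F$ the matrix \eqref{alex} has nullity at least two, so it annihilates a nonconstant vector $(a_i)$.

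Send $x_i$ to the affine map $z\mapsto\tau z+(1-\tau)a_i$, whose unique fixed point is $a_i$. This defines a homomorphism $\alpha\colon G\to\Aff(\F)$ with nonabelian image. Let $\rho\colon G\to GL_d(\ZZ)$ be the associated permutation representation, with basis vectors $[a]$ for $a\in\F$. Put $\Theta=\Delta^\rho_K$. These data are now fixed. In any other diagram of the welded knot, the arcs still act by affine maps with linear part $\tau$. Their fixed points are not all equal, since the image of $\alpha$ is nonabelian.

\emph{Step 2: $\Theta\neq0$.} The translations form a normal subgroup of $\Aff(\F)$ whose order is a power of the characteristic of $\F$, and the quotient is $\F^\times$. So all simple representations of $\Aff(\F)$ over $\F$ are one-dimensional, and $\rho\otimes\F$ can be made upper triangular. Let $\chi_1,\dots,\chi_d\in\F^\times$ be the diagonal entries of $\rho(x_i)$. They do not depend on $i$.

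Delete one row and one column from $A_K$, and let $\eta(t)$ be the determinant of the abelianized matrix. The corresponding minor of $A^\rho_K$ reduces to $\prod_\nu\eta(\chi_\nu t)$ in $\F[t^{\pm1}]$. This is nonzero because $\eta(1)=\pm1$.

\emph{Step 3: periods that preserve $\alpha$.} Suppose the knot has a $p^r$-periodic diagram for which $\alpha$ factors through $G_{K_*}$. Let $a_i$ be the fixed point of $\alpha(x_i)$, for the arcs $x_i$ of $K_*$. At $t=u=1$, the kernel of $Q^\rho$ contains all constant vectors $(c,\dots,c)$ with $c\in\ZZ^d$. It also contains the nonconstant vector $([a_1],\dots,[a_n])$, since $g_i$ sends $a_i$ to $a_{i+1}$ and fixes $a_{k(i)}$. So the nullity is at least $d+1$.

By Proposition \ref{circ}(1) over $\ZZ$, the value of $\det Q^\rho(u)$ at $t=1$ is divisible by $(u-1)^{d+1}$. In view of \eqref{dets}, this means that
\[
F_\rho(1,1)=0 .
\]
By Theorem \ref{twisted}, $\Theta$ is divisible by $\Theta_1\cdots\Theta_r$, where $\Theta_j\in\Lambda$ is the product of $F_\rho(t,\zeta)$ over the $\zeta$ of order exactly $p^j$. Modulo $p$ we have $\Theta_j\equiv F_\rho(t,1)^{p^j-p^{j-1}}$, which is divisible by $(t-1)^{p-1}$. Thus no $\Theta_j$ is a unit, and $r$ is at most the number of irreducible factors of $\Theta$ in $\Lambda$, counted with multiplicity. Moreover, either $p$ divides $\Theta$ or $p-1\le\spn\Theta$. As $\Theta\ne0$, only finitely many prime powers $p^r$ can occur.

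\emph{Step 4: arbitrary periods.} The rotation group of a $q$-periodic diagram acts on the finite set $\operatorname{Hom}(G,\Aff(\F))$. The stabilizer of $\alpha$ has index at most the size of this set, which does not depend on the diagram. Step 3 applies to each subgroup of prime power order in the stabilizer, and so bounds the order of the stabilizer. Hence $q$ is bounded.
\end{proof}

\subsection{The action on the knot group}
For Theorem \ref{faithful} we use the matrices $A(u)$ and $Q(u)$ over the group ring itself. We need two known results.

\begin{itemize}
\item (Kaplansky; see \cite{Mon}.) For any group $G$, a square matrix over $\mathbb CG$ with a left inverse is invertible.
\item (Dicks--Dunwoody \cite[\S IV.4]{DD}.) Let $H\le G$, and suppose that the kernel of the augmentation $\F_p[G/H]\to\F_p$ is a projective $\F_pG$-module. Then $G$ acts on a tree, without inversions and with finite edge stabilizers, so that $H$ is the stabilizer of a vertex and all vertices outside its orbit have finite stabilizers.
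\end{itemize}

\begin{lemma}\label{projective}
Let $p$ be a prime and $X(u)$ a square matrix over $\ZZ G[u]$. Suppose that $u$ acts trivially on the left module presented by $X$ over $\ZZ G[u]/(u^p-1)$. Then $X(1)$ presents a projective module over $\F_pG$.
\end{lemma}

\begin{proof}
By hypothesis there is a matrix $B(u)$ with $BX\equiv(u-1)I$ modulo $u^p-1$. So $B(1)X(1)=0$, and $B(\zeta)X(\zeta)=(\zeta-1)I$ for a primitive $p$-th root of unity $\zeta$. Kaplansky's theorem gives $X(\zeta)B(\zeta)=(\zeta-1)I$.

Write $B(u)=B(1)+(u-1)B_1(u)$. Multiplying the last identity on the right by $X(1)$ and cancelling $\zeta-1$, we get $X(\zeta)B_1(\zeta)X(1)=X(1)$ over $\ZZ[\zeta]G$. Reduction modulo $\zeta-1$ gives $X(1)B_1(1)X(1)=X(1)$ over $\F_pG$. The row space of $X(1)$ is thus the row space of the idempotent $B_1(1)X(1)$, and so it is a direct summand.
\end{proof}

For a diagram labelled as in \eqref{group}, put $h_1=1$ and $h_{i+1}=g_ih_i$. Then $x_i=h_ix_1h_i^{-1}$, and the peripheral subgroup $H=\langle x_1,h_{n+1}\rangle$ is abelian. Let $\Omega$ be the kernel of the augmentation $\ZZ[G/H]\to\ZZ$.

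\begin{lemma}\label{cokerQ}
The module presented by $Q_K$ is isomorphic to $\ZZ G\oplus\Omega$, by $c_i\mapsto(1,\,h_iH-H)$.
\end{lemma}

\begin{proof}
Let $(c_i)$ be a solution of the relations in a $G$-module $V$. By \eqref{AQ}, there is a derivation $v\colon G\to V$ with $v(x_i)=(1-x_i)c_i$. In the affine action $g*z=gz+v(g)$, the element $x_i$ fixes $c_i$, and the relations say that $c_{i+1}=g_i*c_i$. So $c_i=h_i*c_1$, and $H$ fixes $c_1$. Conversely, an affine action together with a point $c_1$ fixed by $H$ gives the solution $c_i=h_i*c_1$.

Put $v'(g)=g*c_1-c_1$. Solutions then correspond, naturally in $V$, to pairs consisting of an element $c_1\in V$ and a derivation $v'$ vanishing on $H$, through $c_i=c_1+v'(h_i)$. The universal derivation vanishing on $H$ is $g\mapsto gH-H\in\Omega$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful}]
Suppose that the action is not faithful. After passing to a subgroup, we may assume that $q=p$ is prime and that the action is trivial. Then $x_{i,j}=x_i$ is independent of $j$, and $G=G_K=G_{K_*}$. We show that $G\cong\ZZ$.

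Modulo $u^p-1$, the matrix $A(u)$ presents $I_G$, with $u^jv_i\mapsto x_{i,j}-1$. So $u$ acts trivially on this module. By Lemma \ref{projective}, the augmentation ideal of $\F_pG$ is projective. Hence $H^2(G_0;\F_p)=0$ for every subgroup $G_0$, and $G$ contains neither $\ZZ/p$ nor $\ZZ^2$.

Let $h_i$ and $H$ be as above for the diagram $K_*$, and put $\ell=h_{n+1}$. Then $H=\langle x_1\rangle\times Z$, where $Z$ is generated by $\ell x_1^{-\deg\ell}$. By the previous paragraph, $Z$ is finite of order prime to $p$. The peripheral subgroup $\langle x_1,\ell^p\rangle$ of $K$ is therefore also $H$.

The element of $G$ attached in the same way to the arc $x_{i,j}$ of $K$ is $h_i\ell^j$, and $h_i\ell^jH=h_iH$. So Lemma \ref{cokerQ} for $K$ shows that $u$ acts trivially on the module presented by $Q(u)$ modulo $u^p-1$. By Lemma \ref{projective}, and Lemma \ref{cokerQ} for $K_*$, the $\F_pG$-module $\F_p\otimes\Omega$ is projective.

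By the theorem of Dicks and Dunwoody, $G$ is the fundamental group of a graph of groups in which one vertex group is $H$, and all other vertex groups and all edge groups are finite. Finite subgroups of $H$ inject into $H/\langle x_1\rangle=Z$. So killing $x_1$ yields the fundamental group of the same graph of groups with $H$ replaced by $Z$. This group is trivial, because $x_1$ normally generates $G$. Thus the graph is a tree, and $Z$ and all the other vertex groups are trivial. We conclude that $G=\langle x_1\rangle\cong\ZZ$.
\end{proof}

\end{document}
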